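\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathtt{Transience}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\att}{\mathtt{att}}
\newcommand{\gap}{\mathtt{gap}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\parg}[1]{\smallskip\noindent{\bf #1}}

\title{Transience in Countable Stochastic Games\\ with Arbitrary Action Sets}
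\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run satisfies $\Tr$ if each state occurs in it only finitely often.
Kiefer, Mayr, Shirmohammadi and Totzke showed that this objective has uniformly
$\eps$-optimal memoryless strategies in countable MDPs, and later in countable
stochastic games where the opponent has finite action sets.

We establish the following for the maximizing player in countable concurrent
stochastic games.
\begin{enumerate}
\item Uniformly $\eps$-optimal memoryless strategies for $\Tr$ exist without any
  assumption on the action sets of either player. In turn-based games they can be
  taken deterministic.
\item If the maximizer's own action sets are finite, the same holds for every
  bounded Borel payoff that is an antitone function of the set of states visited
  infinitely often. Both this result and the first have exact converses.
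\item Unlike in MDPs, optimal strategies for $\Tr$ can need more than a step
  counter plus finite memory. One switch between memoryless strategies always
  suffices, and almost surely winning strategies need no memory.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}
\epigraph{You could not step twice into the same river.}{\textit{Heraclitus, in Plato's Cratylus, 402a}}

Consider a traveler with a more modest aim: he may step into each river many times,
but not infinitely often. He has an opponent who tries to steer him back, who
remembers everything, and who has infinitely many moves to choose from at each step.
We show that, up to an arbitrarily small error, the traveler does just as well if
he remembers nothing, not even where he set out from.

\parg{Background.}
In a concurrent stochastic game \cite{Shapley}, two players, Max and Min, repeatedly
and simultaneously choose actions, and the pair of actions determines the
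distribution of the next state. Max tries to maximize the expected payoff of the
resulting run, and Min tries to minimize it. Turn-based games and Markov decision
processes (MDPs) are the special cases where only one player has a choice at each
state, and where Min never has a choice.

On countable state spaces, the memory that Max needs is sensitive to Min's action
sets. For reachability in MDPs he has memoryless deterministic (MD) strategies that
are \emph{uniformly} $\eps$-optimal, i.e., $\eps$-optimal from all states at once
\cite{Ornstein}. Against finite Min action sets, uniformity costs him one bit of
memory. Against infinite Min action sets, a step counter plus finite memory can be
worthless, even from a fixed state of a turn-based game \cite{KMST-reach}. This
lower bound is inherited by B\"uchi, co-B\"uchi and parity objectives.

\parg{Transience in MDPs and in Games.}
Kiefer, Mayr, Shirmohammadi and Totzke \cite[Theorem~8]{KMST21} proved two things
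about $\Tr$ in countable MDPs: there are uniformly $\eps$-optimal MD strategies, and
one MD strategy is optimal from all states where optimal play is possible. They
asked whether their result extends to two-player games.

The closest earlier work is their partial answer in \cite{KMST25}. It gives
memoryless strategies that are multiplicatively $\eps$-optimal from every state,
in concurrent games where Max has countable and Min has \emph{finite} action sets.
That paper also treats B\"uchi objectives, and it points to the reachability lower
bound as the obstacle to infinite Min action sets. However, $\Tr$ does not subsume
reachability: a run that drifts off to infinity misses the target, yet it is
transient.

\parg{Our contributions.}
\begin{enumerate}
\item In \emph{every} countable concurrent game, Max has a memoryless strategy for
  $\Tr$ that attains a $(1-\eps)$-fraction of the value from every state
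  (Theorem~\ref{thm:transience}). The action sets of both players are arbitrary.
  In turn-based games, infinitely branching or not, the strategy is MD.

\item This is a case of a more general theorem. Let the payoff be a Borel function
  $f$ of the set of states that are visited infinitely often, and let $f$ be
  \emph{antitone}, so that repeating more states never helps Max. Then memoryless
  strategies suffice in the same sense, provided that Max has finitely many actions
  at those states $s$ where $f(\{s\})>0$. Without this proviso a step counter
  suffices (Theorem~\ref{thm:antitone}). For \emph{finite} state spaces, known
  instances include recursive games \cite{Everett}, $\liminf$ payoffs \cite{Secchi}
  and co-B\"uchi objectives \cite{CAH}.

  Neither result extends to further payoffs of this kind
  (Theorem~\ref{thm:classification}). Among functions of the set of recurring
  colors, where each color labels finitely many states, only the antitone ones admit
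  memoryless strategies in all games with finite Max action sets. Up to rescaling,
  $\Tr$ is the only nonconstant one that admits them in all games.

\item The second half of \cite[Theorem~8]{KMST21} is false for games. There is a
  finitely branching turn-based game where all states have optimal strategies for
  $\Tr$, but a step counter plus finite private memory does not suffice for optimal
  play (Theorem~\ref{thm:lower}). For reachability in such games, a step counter
  plus one bit does suffice \cite{KMST-reach}.

  We prove two substitutes, valid in all countable games. One memoryless strategy is
  optimal from all states that have a subgame-optimal strategy
  (Theorem~\ref{thm:subgame}). This covers almost-sure winning and contains the MDP
  statement. Moreover, whenever optimal play for $\Tr$ is possible, it is possible
  with at most one switch between memoryless strategies (Theorem~\ref{thm:switch}).
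\end{enumerate}

Our strategies are read off from \emph{certificates}, which extend the inequalities
that Everett \cite{Everett} used for finite recursive games. We construct them state
by state with summable errors, a scheme that goes back to Ornstein \cite{Ornstein}
and is also used in \cite{KMST21,KMST25}. Our construction fixes no actions. It
lowers the payoff in small steps and lets Min end the game at a price. The values
then converge \emph{uniformly}, which lets us pass to the limit without finiteness
of the action sets. No determinacy theorem is needed.

\section{Preliminaries}\label{sec:prelim}
For a set $U$, let $\dist(U)$ be the set of probability distributions on $U$ with
countable support. We identify an element of $U$ with its Dirac distribution.

\parg{Games.}
A \emph{game} $\game=(S,A,B,p)$ has a countable set $S$ of states, arbitrary nonempty
action sets $A(s)$ for Max and $B(s)$ for Min, and distributions
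$p(s,a,b)\in\dist(S)$ for $s\in S$, $a\in A(s)$, $b\in B(s)$. For a \emph{mixed
action} $\alpha\in\dist(A(s))$ let $p(s,\alpha,b)=\sum_a\alpha(a)p(s,a,b)$. We write
$p(s,\alpha,b)\cdot u$ for the mean of a function $u:S\to[0,1]$ under this
distribution. The game is \emph{turn-based} if at each state one of the action sets
is a singleton, and an \emph{MDP} if all $B(s)$ are singletons. It is \emph{finitely
branching} if all action sets and the supports of all $p(s,a,b)$ are finite.

\parg{Strategies and Probability Measures.}
A \emph{run} is an infinite sequence $s_0a_0b_0s_1a_1b_1\cdots$ of states and
actions. Its prefix ending in $s_n$ is the \emph{history} $h_n$. A \emph{strategy}
$\sigma$ of Max maps each history ending in a state $s$ to an element of
$\dist(A(s))$. Strategies $\pi$ of Min are defined likewise. The \emph{residual}
$\sigma[h]$ is the strategy that starts at the last state of $h$ and plays as
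$\sigma$ does after $h$.

Given $s,\sigma,\pi$, only countably many histories from $s$ have positive
probability. So the measure $\Prob_{s,\sigma,\pi}$ on runs and its expectation
$\E_{s,\sigma,\pi}$ are defined as usual, with no measurability conditions on
strategies. We omit subscripts that are clear. A history is \emph{consistent} with
$\sigma$ if it has positive probability under $\sigma$ and some $\pi$.

\parg{Strategy Classes.}
A strategy is \emph{deterministic} if it uses only Dirac distributions. It is
\emph{memoryless} if it depends only on the current state, and \emph{Markov} if it
depends only on the current state and the time. A \emph{finite-memory} strategy has
finitely many modes, which Min does not observe. Its mixed action depends on the
state and the mode. Its next mode is drawn from a distribution that depends on the
state, the mode, both actions and the next state. If both rules may also depend on
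the time, the strategy uses a \emph{step counter plus finite memory}. Conditioning
on the history turns such a device into a strategy in the sense above.

\parg{Payoffs.}
Let $\Inf\subseteq S$ be the set of states that a run visits infinitely often. A
\emph{payoff} is a function $f:2^S\to[0,1]$ that is Borel for the product topology.
We abbreviate $\E(f(\Inf))$ to $\E(f)$. The objective $\Tr$ is the event
$\Inf=\emptyset$. We identify it with the payoff that is $1$ on $\emptyset$ and $0$
elsewhere.

\parg{Optimal and $\eps$-optimal Strategies.}
A strategy $\sigma$ \emph{attains} $\att_f(\sigma,s)=\inf_\pi\E_{s,\sigma,\pi}(f)$
from $s$, and the \emph{value} of $s$ is $\val_f(s)=\sup_\sigma\att_f(\sigma,s)$.
Strictly speaking this is the lower value. It equals the upper value if at each
state one action set is finite and the other countable \cite{Martin,FPS20}, but we
do not use this. A strategy is \emph{$\eps$-optimal} from $s$ if it attains at least
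$\val_f(s)-\eps$, and \emph{optimal} if this holds for $\eps=0$. It is \emph{almost
surely winning} if it attains $1$. It is \emph{multiplicatively $\eps$-optimal} from
$s$ if it attains at least $(1-\eps)\val_f(s)$, which implies $\eps$-optimality.

\parg{Restricted Games.}
In a \emph{restricted game}, Max may use at state $s$ only the mixed actions in a
given nonempty set $\Lambda(s)\subseteq\dist(A(s))$, and values are computed
accordingly. An ordinary game is the case $\Lambda(s)=\dist(A(s))$. For a restricted
game to count as turn-based, we also require that $\Lambda(s)$ contains every action
in the support of each of its members. All numbered lemmas, propositions and theorems
of Sections~\ref{sec:cert} and~\ref{sec:main} hold for restricted games.
Section~\ref{sec:optimal} uses this generality.

\section{Antitone Payoffs and Certificates}\label{sec:cert}
A payoff $f$ is \emph{antitone} if $X\subseteq Y$ implies $f(X)\ge f(Y)$. Besides
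$\Tr$, examples are the objectives ``$\Inf$ is finite'' and ``$\Inf\subseteq C$'' for
a given set $C$, and all countable unions and intersections of antitone objectives.
Another example is $f(X)=\inf_{s\in X}r(s)$ for $r:S\to[0,1]$, with $f(\emptyset)=1$.
On a finite state space this is the $\liminf$ of the rewards $r(s_n)$.

\begin{definition}
A game is \emph{tame} for $f$ if, at every state $s$ with $f(\{s\})>0$, the set
$A(s)$ is finite and $\Lambda(s)$ is closed.
\end{definition}

Tameness puts no condition on Min, and \emph{every} game is tame for $\Tr$.
For $u:S\to[0,1]$ define
\[
T_\alpha u(s)=\inf_{b\in B(s)}p(s,\alpha,b)\cdot u
\qquad\text{and}\qquad
Tu(s)=\sup_{\alpha\in\Lambda(s)}T_\alpha u(s).
\]
Whatever the action sets are, $\|Tu-Tu'\|\le\|u-u'\|$ in the supremum norm.

\begin{definition}
Let $u:S\to[0,1]$. A state $s$ is \emph{tight} if $Tu(s)=u(s)$. Let $K_y$ be the set
of tight states with $u(s)=y$. We call $u$ a \emph{certificate} for $f$ if
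\begin{enumerate}
\item[(C1)] $u\le Tu$ and $u\le f(\emptyset)$, and
\item[(C2)] $f(K_y)\ge y$ for every $y>0$ with $K_y\neq\emptyset$.
\end{enumerate}
\end{definition}

For $\Tr$ this just says that $Tu(s)>u(s)$ whenever $u(s)>0$, which is Everett's
condition \cite{Everett} for nonnegative vectors.

\begin{lemma}\label{lem:sound}
Let $u$ be a certificate for an antitone payoff $f$.
\begin{enumerate}
\item If the game is tame for $f$, there is a memoryless strategy that attains at
  least $u(s)$ from every state $s$. Under this strategy, for all initial states and
  all Min strategies, almost surely $\lim_n u(s_n)$ exists and is at most $f(\Inf)$.
  Moreover, the expected number of visits to a non-tight state $t$ has a finite
  bound that depends only on $t$.
\item In every game and for every $\eta\in(0,1)$, there is a Markov strategy that
  attains at least $(1-\eta)u(s)$ from every state $s$.
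\end{enumerate}
In turn-based games these strategies can be taken deterministic.
\end{lemma}
\begin{proof}
Let $\kappa_n=1$ for item~1 and $\kappa_n=1-\eta2^{-n}$ for item~2. At a non-tight
state $s$, Max always plays a fixed $\alpha\in\Lambda(s)$ for which
$d(s):=T_\alpha u(s)-u(s)$ is positive. At a tight state $s$ we put $d(s)=0$, and at
time $n$ Max plays some $\alpha\in\Lambda(s)$ with
\[
\kappa_{n+1}T_\alpha u(s)\ge\kappa_nu(s).
\]
If $u(s)=0$, any $\alpha$ will do. Let $u(s)>0$. For item~2, a suitable $\alpha$
exists because $\kappa_n<\kappa_{n+1}$. For item~1, we have
$f(\{s\})\ge f(K_{u(s)})\ge u(s)>0$, so $\Lambda(s)$ is compact by tameness. The map
$\alpha\mapsto T_\alpha u(s)$ is an infimum of linear maps, hence upper
semicontinuous. So it attains its supremum $u(s)$, and Max uses one maximizer at all
times. In a turn-based game, either $A(s)$ is a singleton or $T_\alpha u(s)$ is the
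$\alpha$-average of the numbers $T_au(s)$. Thus each $\alpha$ above can be chosen
Dirac.

For every initial state and every Min strategy we now have
\[
\E\big(\kappa_{n+1}u(s_{n+1})\mid h_n\big)\ \ge\ \kappa_nu(s_n)+\kappa_0d(s_n).
\]
So $\kappa_nu(s_n)$ is a bounded submartingale. As $\kappa_n\to1$, the sequence
$u(s_n)$ converges almost surely to some $U$ with $\E(U)\ge\kappa_0u(s_0)$. Summing
over $n$ gives $\kappa_0\sum_n\E(d(s_n))\le1$. Hence a non-tight state $t$ is visited
at most $1/(\kappa_0d(t))$ times in expectation, and almost surely all states in
$\Inf$ are tight. Every $t\in\Inf$ also satisfies $u(t)=U$, so $\Inf\subseteq K_U$.

If $U>0$ and $\Inf\ne\emptyset$, then $f(\Inf)\ge f(K_U)\ge U$ by (C2). If
$\Inf=\emptyset$, then $f(\Inf)\ge U$ by (C1). So $f(\Inf)\ge U$ almost surely, and
$\E(f)\ge\kappa_0u(s_0)$.
\end{proof}

\section{Memoryless Strategies for Transience and Antitone Payoffs}\label{sec:main}
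It remains to find certificates that are close to the value. We use two operations,
each of which costs an arbitrarily small fraction of the value at all states
simultaneously. The first commits Max to a set $C$ of states that may recur together
with a given state $z$ (Lemma~\ref{lem:commit}). The second prevents a state outside
$C$ from lying in the same set $K_y$ as $z$ (Lemma~\ref{lem:separate}). For $\Tr$
alone the first operation is unnecessary, since one can take $C=\emptyset$.

\parg{Capped Payoffs.}
A \emph{capped payoff} is a pair $\varphi=(c,f)$ of a function $c:S\to[0,1]$ and an
antitone payoff $f$. Here a strategy of Min also specifies a set of histories at which
she \emph{stops} the run, before the next actions are chosen. A run that is stopped
at state $s$ pays $c(s)$, and an infinite run pays $f(\Inf)$. We write $\varphi$ also
for this random variable, and put
$V_\varphi(s)=\sup_\sigma\inf_\pi\E_{s,\sigma,\pi}(\varphi)$.

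Min may stop at once or never, so $V_\varphi\le c$ and $V_\varphi\le f(\emptyset)$.
If $c\equiv1$, stopping is useless and $V_\varphi=\val_f$. We order capped payoffs
pointwise in both components; then $\varphi'\le\varphi$ implies
$V_{\varphi'}\le V_\varphi$. Let $\varphi[z\mapsto y]$ be $\varphi$ with $c(z)$
changed to $y$.

For every $\sigma$, every $\eta>0$ and every history $h$ ending in $t$, Min has a
strategy from $t$ that holds $\sigma[h]$ to an expected $\varphi$-payoff of at most
$V_\varphi(t)+\eta$. We call it an \emph{$\eta$-response}. Note that deleting a
finite prefix of a run does not change its payoff.

\begin{lemma}\label{lem:basic}
Let $\varphi=(c,f)$ be a capped payoff, $z\in S$ and $\theta\in(0,1]$.
\begin{enumerate}
\item For all $\sigma$ and $\eta>0$, Min has a strategy from $z$ that does not stop
  at time $0$ and holds $\sigma$ to at most $TV_\varphi(z)+\eta$. In particular,
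  $V_\varphi\le TV_\varphi$.
\item Let $y=\theta V_\varphi(z)$ and $\varphi'=\varphi[z\mapsto y]$. Then
  $\varphi'\le\varphi$, $V_{\varphi'}\ge\theta V_\varphi$ and $V_{\varphi'}(z)=y$.
\item Let $\varphi'$ be a capped payoff that agrees with $\varphi$ on all runs that
  avoid $z$. If $V_{\varphi'}(z)\ge\theta V_\varphi(z)$, then
  $V_{\varphi'}\ge\theta V_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, Min picks $b$ with
$p(z,\sigma(z),b)\cdot V_\varphi\le TV_\varphi(z)+\eta/2$ and continues with an
$\eta/2$-response.

For item~2, we have $y\le V_\varphi(z)\le c(z)$, so $\varphi'\le\varphi$. Fix an
initial state, strategies $\sigma,\pi'$ and $\eta>0$. Let $q$ be the probability
that the run is stopped at $z$, and let $e\ge0$ be the contribution of all other runs
to the expected payoff. Obtain $\pi$ from $\pi'$ by replacing each stop at $z$ with an
$\eta$-response for $\varphi$. Then
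\[
\E_{\sigma,\pi'}(\varphi')=e+qy\ \ge\ \theta\big(e+qV_\varphi(z)\big)
\ \ge\ \theta\big(\E_{\sigma,\pi}(\varphi)-\eta\big).
\]
Hence $V_{\varphi'}\ge\theta V_\varphi$. As Min can stop at once, $V_{\varphi'}(z)=y$.

For item~3, fix an initial state, $\sigma$ and $\eta>0$. Let $\sigma'$ follow
$\sigma$ until the first visit to $z$, and then a strategy that is $\eta$-optimal for
$\varphi'$ from $z$. Given any $\pi'$, let $\pi$ follow $\pi'$ until the first visit
to $z$, and then an $\eta$-response to $\sigma$ for $\varphi$. The pairs
$(\sigma',\pi')$ and $(\sigma,\pi)$ give the same probability $q$ of visiting $z$ and
the same contribution $e\ge0$ of the other runs. Thus
\[
\E_{\sigma',\pi'}(\varphi')\ \ge\ e+qV_{\varphi'}(z)-\eta
\ \ge\ \theta\big(e+qV_\varphi(z)\big)-\eta
\ \ge\ \theta\,\E_{\sigma,\pi}(\varphi)-2\eta. \qedhere
\]
\end{proof}

The next lemma needs no continuity of $f$. To find the set $C$, we charge Max a
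penalty for the states he visits between two visits to $z$, and we halve the penalty
of a state each time it is charged. Along a run that keeps returning to $z$, the
penalties converge to a function that vanishes exactly on $\Inf$.

\begin{lemma}\label{lem:commit}
Let $\varphi=(c,f)$ be a capped payoff, $V_\varphi(z)>0$ and $\theta\in(0,1)$. There
are a set $C\subseteq S$ and a capped payoff $\varphi'=(c',f')\le\varphi$ such that
\[
V_{\varphi'}\ge\theta V_\varphi,\qquad f(C)\ge V_{\varphi'}(z),\qquad
f'(X)=0\ \text{ whenever $z\in X$ and $X\not\subseteq C$.}
\]
\end{lemma}
\begin{proof}
Let $y=\theta V_\varphi(z)$. We cut each run from $z$ into \emph{excursions},
numbered $1,2,\dots$. An excursion starts at $z$ and is \emph{complete} as soon as
the run enters $z$ again, at which moment the next one starts. Let $R$ be the event
that there are infinitely many excursions. Outside $R$, the last excursion is stopped
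or infinite, and has the same $\varphi$-payoff as the whole run.

A \emph{penalty} is a summable function $\delta:S\to[0,\infty)$. A complete excursion
is \emph{charged} the sum of $\delta(t)$ over the distinct states $t$ that it visits,
and its \emph{$\delta$-score} is $y$ minus this charge. The $\delta$-score of an
incomplete excursion is its $\varphi$-payoff. Let
\[
g(\delta)=\sup_\sigma\inf_\pi\ \E_{z,\sigma,\pi}(\text{$\delta$-score of the first excursion}).
\]
Then $\delta\le\delta'$ implies $g(\delta)\ge g(\delta')$.

Suppose that excursion $k$ is scored with a penalty $\delta_k$ that is determined by
the history at its start. Let $D_k$ be its score minus $y$, with $D_k=0$ if there is
no excursion $k$. Let $P$ be the sum of all charges. On every run,
$\sum_kD_k=(\varphi-y)\one_{\neg R}-P$. At most one $D_k$ is positive, and it is at
most $1$. Monotone convergence, applied to the positive and negative parts, gives
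\begin{equation}\label{eq:account}
\sum_k\E(D_k)=\E\big((\varphi-y)\one_{\neg R}\big)-\E(P)\qquad\text{in }[-\infty,1].
\end{equation}

\emph{Step 1. There is a penalty $\delta$ such that $g(\delta)\ge y$ and the set
$C=\{t\mid\delta(t)=0\}$ satisfies $f(C)\ge y$.}

If some strictly positive penalty has $g(\delta)\ge y$, we are done, since
$f(\emptyset)\ge V_\varphi(z)\ge y$. So assume that $g(\delta)<y$ for all strictly
positive penalties. As $y<V_\varphi(z)$, there are $\sigma$ and $\eta>0$ with
\begin{equation}\label{eq:sigma}
\E_{z,\sigma,\pi}(\varphi)>y+\eta\qquad\text{for all }\pi.
\end{equation}
Let $\delta_1$ be strictly positive with sum $\eta/2$. Obtain $\delta_{k+1}$ from
$\delta_k$ by halving it at the states visited in excursion $k$. Each state $t$
contributes at most $2\delta_1(t)$ to $P$, so $P\le\eta$. Every $\delta_k$ is
strictly positive, so $d_k:=(y-g(\delta_k))/2>0$. Put $d_k=0$ if there is no
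excursion $k$.

In excursion $k$, let Min play a strategy that holds the current residual of $\sigma$
to an expected $\delta_k$-score of at most $g(\delta_k)+d_k=y-d_k$. Then
$\E(D_k)\le-\E(d_k)$, and \eqref{eq:account} yields
\[
\E\big((\varphi-y)\one_{\neg R}\big)+\E\Big(\sum_kd_k\Big)\ \le\ \eta.
\]
This has two consequences. First, $\sum_kd_k$ is almost surely finite. Second,
$\E((\varphi-y)\one_R)>0$ by \eqref{eq:sigma}. So there is a run in $R$ with
$f(\Inf)>y$ and $d_k\to0$. Along this run the penalties $\delta_k$ decrease to a
penalty $\delta$. All its excursions are finite, so $\delta$ vanishes exactly on
$\Inf$. Finally, $g(\delta)\ge g(\delta_k)=y-2d_k$ for all $k$, so $g(\delta)\ge y$.

\smallskip
\emph{Step 2. Construction of $\varphi'$.}

Take $\delta$ and $C$ from Step~1. Let $f'(X)=0$ if $z\in X$ and $X\not\subseteq C$,
and $f'(X)=f(X)$ otherwise. This is an antitone payoff. Let $\psi=(c,f')$. We claim
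that $V_\psi(z)\ge y$.

Let $\eta>0$ and score all excursions with $\delta$. In excursion $k$, let Max play a
strategy that guarantees an expected score of at least $y-\eta2^{-k}$. Against every
Min strategy, \eqref{eq:account} gives
\[
\E\big((\varphi-y)\one_{\neg R}\big)-\E(P)\ \ge\ -\eta .
\]
In particular $P$ is almost surely finite. On $R$, each state of $\Inf$ is charged
infinitely often. So almost surely on $R$ we have $\Inf\subseteq C$, and hence
$\psi=f(\Inf)\ge f(C)\ge y$. Outside $R$ we have $\psi=\varphi$. Therefore
$\E(\psi)\ge y-\eta$, which proves the claim.

Let $\varphi'=\psi[z\mapsto y]$. Lemma~\ref{lem:basic}(2), applied to $\psi$ with the
factor $y/V_\psi(z)$, gives $\varphi'\le\psi\le\varphi$ and $V_{\varphi'}(z)=y\le f(C)$.
Since $\varphi'$ and $\varphi$ agree on runs that avoid $z$,
Lemma~\ref{lem:basic}(3) gives $V_{\varphi'}\ge\theta V_\varphi$.
\end{proof}

For states $z,t$, possibly equal, and $u:S\to[0,1]$, define
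\[
\gap_{z,t}(u)=\max\{\,Tu(z)-u(t),\ Tu(t)-u(z)\,\}.
\]
If $z$ and $t$ lie in the same set $K_y$, then $\gap_{z,t}(u)=0$. Moreover,
\begin{equation}\label{eq:lipschitz}
|\gap_{z,t}(u)-\gap_{z,t}(u')|\le2\|u-u'\|.
\end{equation}

\begin{lemma}\label{lem:separate}
Let $\varphi=(c,f)$ be a capped payoff and $\theta\in(0,1)$. Let $z,t$ be states,
possibly equal, such that $V_\varphi(z)>0$ and $f(X)=0$ whenever $z,t\in X$. There is
a capped payoff $\varphi'\le\varphi$ with $V_{\varphi'}\ge\theta V_\varphi$ and
$\gap_{z,t}(V_{\varphi'})>0$.
\end{lemma}
\begin{proof}
If $V_\varphi(z)\ne V_\varphi(t)$, then $\varphi'=\varphi$ works, because
$V_\varphi\le TV_\varphi$. Otherwise let $y=\theta V_\varphi(z)=\theta V_\varphi(t)$,
$\varphi_z=\varphi[z\mapsto y]$ and $\varphi_t=\varphi[t\mapsto y]$. By
Lemma~\ref{lem:basic}(2), both have values at least $\theta V_\varphi$, and
$V_{\varphi_z}(z)=V_{\varphi_t}(t)=y$. So one of them is as required, unless
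\begin{equation}\label{eq:nogap}
TV_{\varphi_t}(z)\le y\qquad\text{and}\qquad TV_{\varphi_z}(t)\le y .
\end{equation}

Assume \eqref{eq:nogap}, and fix $\sigma$ and $\eta>0$. Starting from $z$, Min plays
in phases $k=1,2,\dots$. An odd phase starts at $z$. In it she follows the strategy
of Lemma~\ref{lem:basic}(1) for $\varphi_t$, against the current residual of
$\sigma$, with error $\eta2^{-k}$. When that strategy would stop at $t$, she starts
the next phase instead. Even phases are the same with $z$ and $t$ exchanged.

Let $D_k$ be the payoff of phase $k$ minus $y$, where the payoff is computed with
$\varphi_t$ for odd $k$ and with $\varphi_z$ for even $k$. Let $D_k=0$ if there is no
phase $k$. By \eqref{eq:nogap}, $\E(D_k)\le\eta2^{-k}$. A phase that is followed by
another one has $D_k=0$, and a last phase has $D_k=\varphi-y$. Writing $R$ for the
event that there are infinitely many phases, we get
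$\E((\varphi-y)\one_{\neg R})\le\eta$.

Each phase takes at least one step. So on $R$ we have $z,t\in\Inf$ and $\varphi=0$.
Hence $\E(\varphi)\le y+\eta$. As $\sigma$ and $\eta$ were arbitrary,
$V_\varphi(z)\le y=\theta V_\varphi(z)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cert}
For every game, every antitone payoff $f$ and every $\eps\in(0,1)$, there is a
certificate $u$ for $f$ with $u\ge(1-\eps)\val_f$.
\end{proposition}
\begin{proof}
Let $S_+=\{z\mid\val_f(z)>0\}$. List the \emph{tasks} $z\in S_+$ and
$(z,t)\in S_+\times S$ in a sequence, with each $z$ before all pairs $(z,t)$. We
define capped payoffs $\varphi_0\ge\varphi_1\ge\cdots$ with values
$V_k=V_{\varphi_k}$, starting from $\varphi_0=(1,f)$ and $V_0=\val_f$. Round $k\ge1$
treats the $k$-th task. Some rounds $j$ produce a \emph{margin} $m_j>0$. Let $\mu_k$
be the minimum of $\eps$ and of the numbers $m_j/4$ from rounds $j<k$, and let
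$\theta_k=1-2^{-k}\mu_k$.
\begin{itemize}
\item For a task $z$, apply Lemma~\ref{lem:commit} to $\varphi_{k-1}$, $z$ and
  $\theta_k$. This gives $\varphi_k$ and a set $C_z$. Since
  $\varphi_{k-1}\le\varphi_0$, we have $f(C_z)\ge V_k(z)$.
\item For a task $(z,t)$ with $t\notin C_z$, the earlier task $z$ has made the payoff
  zero on all sets that contain $z$ and $t$. Apply Lemma~\ref{lem:separate} to
  $\varphi_{k-1}$, $z$, $t$ and $\theta_k$. This gives $\varphi_k$ and the margin
  $m_k=\gap_{z,t}(V_k)>0$.
\item For a task $(z,t)$ with $t\in C_z$, or if no tasks are left, let
  $\varphi_k=\varphi_{k-1}$.
\end{itemize}
In all cases $\theta_kV_{k-1}\le V_k\le V_{k-1}$. In particular, $V_k$ stays positive
on $S_+$, as the two lemmas require. Let $u=\lim_kV_k$. Then
\[
u\ \ge\ \val_f\cdot\prod_k\theta_k\ \ge\ (1-\eps)\val_f
\qquad\text{and}\qquad
\|V_j-u\|\le\sum_{k>j}2^{-k}\mu_k .
\]
So the convergence is uniform, and $V_k\le TV_k$ implies $u\le Tu$. Also
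$u\le\val_f\le f(\emptyset)$. This is (C1).

Let $z\in S_+$ and $t\notin C_z$, and let $j$ be the round of task $(z,t)$. Then
$\|V_j-u\|\le m_j/4$, so $\gap_{z,t}(u)\ge m_j/2>0$ by \eqref{eq:lipschitz}. Now let
$y>0$ and $z\in K_y$. Then $z\in S_+$, and every $t\in K_y$ has $\gap_{z,t}(u)=0$.
Thus $K_y\subseteq C_z$, and $f(K_y)\ge f(C_z)\ge u(z)=y$. This is (C2).
\end{proof}

\begin{theorem}\label{thm:antitone}
Let $\game$ be a countable game, $f$ an antitone payoff and $\eps\in(0,1)$.
\begin{enumerate}
\item If $\game$ is tame for $f$, then Max has a memoryless strategy that is
  multiplicatively $\eps$-optimal from every state.
\item In any case, Max has a Markov strategy that is multiplicatively $\eps$-optimal
  from every state.
\end{enumerate}
If $\game$ is turn-based, these strategies can be taken deterministic.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:cert} with $\eps/2$, and then Lemma~\ref{lem:sound} with
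$\eta=\eps/2$.
\end{proof}

\begin{theorem}\label{thm:transience}
In every countable game, with arbitrary action sets, and for every $\eps\in(0,1)$,
Max has a memoryless strategy that is multiplicatively $\eps$-optimal for $\Tr$ from
every state. In turn-based games it can be taken MD.

Under this strategy, the expected number of visits to any state of positive value has
a finite bound that is independent of the initial state and of Min's strategy.
\end{theorem}
\begin{proof}
Every game is tame for $\Tr$. The certificate of Proposition~\ref{prop:cert} is
positive at all states of positive value, so by (C2) none of them is tight. Apply
Lemma~\ref{lem:sound}(1).
\end{proof}

\begin{remark}
Theorem~\ref{thm:transience} also extends the safety result
\cite[Theorem~9]{KMST21} to games with arbitrary action sets. Suppose that a game is
\emph{universally transient}, i.e., $\Tr$ holds almost surely from all states under
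all strategies. Make the unsafe states absorbing. Then safety and $\Tr$ agree up to
null sets, so safety has memoryless strategies that are multiplicatively
$\eps$-optimal from every state.
\end{remark}

\section{Strategy Complexity of Optimal Play}\label{sec:optimal}
From now on, games are unrestricted unless we say otherwise. Fix a payoff $f$ and
write $v=\val_f$. The \emph{gift} of Min's action $b$ against the mixed action
$\alpha$ at state $s$ is
\[
\gamma(s,\alpha,b)=p(s,\alpha,b)\cdot v-v(s).
\]
After a positive gift Max can afford an error, provided that he remembers how large
it may be. This effect is known from reachability games; see \cite{KMST-reach}.

\begin{lemma}\label{lem:gift}
Let $s\in S$ and $b\in B(s)$.
\begin{enumerate}
\item Let $\sigma$ be optimal from $s$ and $\alpha=\sigma(s)$. Then
  $\gamma(s,\alpha,b)\ge0$. If equality holds, then $\sigma[sabt]$ is optimal from
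  $t$ whenever $\alpha(a)\,p(s,a,b)(t)>0$.
\item If $B(s)=\{b\}$ and $\gamma(s,\alpha,b)\ge0$, then $\gamma(s,a,b)=0$ for all
  $a$ in the support of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Min can play $b$ and then answer each residual of $\sigma$ almost optimally. So
\[
v(s)=\att_f(\sigma,s)\ \le\ \sum_{a,t}\alpha(a)\,p(s,a,b)(t)\,\att_f(\sigma[sabt],t)
\ \le\ p(s,\alpha,b)\cdot v,
\]
which gives item~1. If $B(s)=\{b\}$, Max can play any action $a$ and continue almost
optimally, so $\gamma(s,a,b)\le0$ for all $a$. This gives item~2.
\end{proof}

Call $\sigma$ \emph{subgame-optimal} from $s$ if $\sigma[h]$ is optimal from the last
state of $h$, for every history $h$ from $s$ that is consistent with $\sigma$. By
Lemma~\ref{lem:gift}, optimal strategies in MDPs are subgame-optimal. So are almost
surely winning strategies in all games, because there are no positive gifts at states
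of value $1$. Subgame-optimality, and the restriction to value-preserving mixed
actions in the next proof, have been used to simplify strategies in
\cite{FPS18,BBL23}.

\begin{theorem}\label{thm:subgame}
Let $f$ be antitone and $\game$ tame for $f$; for instance, let $f=\Tr$ and let
$\game$ be arbitrary. Then one memoryless strategy is optimal from all states that
have a subgame-optimal strategy. In particular, it wins almost surely wherever some
strategy does. In turn-based games it can be taken MD.
\end{theorem}
\begin{proof}
Let $W$ be the set of states with a subgame-optimal strategy. For $s\in W$, let
$\Lambda(s)$ consist of those $\alpha$ such that, for all $b$, we have
$\gamma(s,\alpha,b)\ge0$ and the support of $p(s,\alpha,b)$ lies in $W$. Outside $W$
we impose no restriction. A subgame-optimal strategy obeys $\Lambda$ on all
consistent histories, by Lemma~\ref{lem:gift}(1) and because its residuals there are
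subgame-optimal. So $\Lambda(s)\neq\emptyset$. If $A(s)$ is finite, then $\Lambda(s)$
is closed. If $\game$ is turn-based, then so is the restricted game, by
Lemma~\ref{lem:gift}(2).

Let $f^*(X)=f(X)$ if $f(X)\ge v(t)$ for all $t\in X$, and $f^*(X)=0$ otherwise. This
is an antitone payoff with $f^*\le f$, so the restricted game is tame for $f^*$.

Let $\sigma$ be subgame-optimal from $s$. Against every Min strategy,
$\E(f\mid h_n)\ge v(s_n)$ for all $n$. By martingale convergence, almost surely
$f(\Inf)\ge\limsup_nv(s_n)$, and hence $f^*(\Inf)=f(\Inf)$. So on $W$ the value of
$f^*$ in the restricted game is at least $v$. Proposition~\ref{prop:cert} gives a
certificate $u$ for $f^*$ in that game with $u\ge v/2$ on $W$. Let $\sigma^*$ be the
memoryless strategy of Lemma~\ref{lem:sound}(1).

Play $\sigma^*$ from $s\in W$ against any Min strategy. Almost surely the run stays
in $W$, and $v(s_n)$ is a submartingale. Its limit $Z$ satisfies $\E(Z)\ge v(s)$, and
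almost surely $f^*(\Inf)\ge\lim_nu(s_n)\ge Z/2$. It suffices to show that
$f(\Inf)\ge Z$ almost surely. This is clear if $Z=0$. If $\Inf=\emptyset$, it follows
from $v\le f(\emptyset)$. Otherwise pick $t\in\Inf$. Then $v(t)=Z$ and $f^*(\Inf)>0$,
so $f(\Inf)\ge v(t)=Z$.
\end{proof}

For $\Tr$, the size of the first positive gift is all that an optimal strategy has
to remember.

\begin{theorem}\label{thm:switch}
In every countable game there are memoryless strategies $\sigma_0,\sigma_1,\dots$
such that the following strategy is optimal for $\Tr$ from every state that has an
optimal strategy.
\begin{quote}
Play $\sigma_0$ until, at some state $s$, Min plays an action $b$ with
$\gamma:=\gamma(s,\sigma_0(s),b)>0$. From the next step on play $\sigma_k$, where
$k\ge1$ is least with $2^{-k}\le\gamma$.
\end{quote}
In turn-based games all $\sigma_k$ can be taken MD.
\end{theorem}
\begin{proof}
For $k\ge1$ take $\sigma_k$ from Theorem~\ref{thm:transience} with $\eps=2^{-k}$. Let
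$O$ be the set of states with an optimal strategy. Call $\alpha$ \emph{admissible} at
$s\in O$ if, for every $b$, either $\gamma(s,\alpha,b)>0$, or $\gamma(s,\alpha,b)=0$
and the support of $p(s,\alpha,b)$ lies in $O$. By Lemma~\ref{lem:gift}(1) and
induction, an optimal strategy uses admissible mixed actions on all consistent
histories that contain no positive gift.

We define a restricted game $\game'$ in which a positive gift wins for Max. Its states
are those of $O$ and a fresh path $\top_0\to\top_1\to\cdots$. For $\alpha$ admissible
at $s$, let $\Gamma(s,\alpha)=\{b\mid\gamma(s,\alpha,b)>0\}$, and let $\tilde\alpha$
be the distribution that gives the pair $(a,\Gamma(s,\alpha))$ probability
$\alpha(a)$. The mixed actions allowed at $s$ in $\game'$ are these $\tilde\alpha$,
and Max's actions are the pairs in their supports. Min keeps her actions. The actions
$(a,\Gamma)$ and $b$ lead to $\top_0$ if $b\in\Gamma$. Otherwise the next state is
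drawn from $p(s,a,b)$, whose support then lies in $O$. If $\game$ is turn-based, so
is $\game'$, by Lemma~\ref{lem:gift}(2).

An optimal strategy of $\game$ can be played in $\game'$. The runs in the two games
correspond up to the first positive gift, after which the run in $\game'$ is
transient. So on $O$ the value of $\Tr$ in $\game'$ is at least $v$. Apply
Theorem~\ref{thm:transience} to $\game'$ with $\eps=1/2$. If the resulting strategy
plays $\tilde\alpha$ at $s\in O$, let $\sigma_0(s)=\alpha$. Outside $O$ choose any
action.

Now play the strategy of the theorem in $\game$, from $s_0\in O$, against any Min
strategy. Let $\tau\le\infty$ be the least $n$ such that $b_n$ has a positive gift.
Up to time $\tau$ the run stays in $O$, and all earlier gifts are zero. Put
$N_n=v(s_{\min(n,\tau)})$. Given $h_n$ and $b_n$, the mean of $N_{n+1}$ is $N_n$. So
$(N_n)$ is a bounded martingale, and its limit $N$ has mean $v(s_0)$.

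On $\{\tau=\infty\}$, the last part of Theorem~\ref{thm:transience} for $\game'$
shows that almost surely no state with $v>0$ is visited infinitely often. Thus,
almost surely on this event, the run is transient or $N=0$. On $\{\tau<\infty\}$,
given $h_\tau$ and $b_\tau$, the probability of $\Tr$ is at least
\[
(1-2^{-k})\big(v(s_\tau)+\gamma\big)\ \ge\ v(s_\tau)+\gamma-2^{-k}\ \ge\ v(s_\tau)=N .
\]
Together, $\Prob(\Tr)\ge\E(N)=v(s_0)$.
\end{proof}

The unbounded index $k$ cannot be replaced by a step counter plus finite memory.

\begin{theorem}\label{thm:lower}
There is a finitely branching turn-based game with a state $w_0$ such that
\begin{itemize}
\item Max has an optimal strategy for $\Tr$ from every state, but
\item no randomized strategy with a step counter plus finite memory is optimal from
  $w_0$.
\end{itemize}
\end{theorem}
\begin{proof}[Construction and proof idea]
The game has Min states $w_0,w_1,\dots$, Max states $\ell_0,\ell_1,\dots$, an
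absorbing state $\bot$ and a path $\top_0\to\top_1\to\cdots$. The actions are as
follows.
\begin{center}
\begin{tabular}{lll}
state & action & next state\\ \hline
$w_j$ & \emph{wait} & $w_{j+1}$\\
$w_j$ & \emph{release} & $\top_0$ with probability $2^{-j}$, otherwise $\ell_0$\\
$\ell_i$ & \emph{climb} & $\ell_{i+1}$ or $w_0$, each with probability $1/2$\\
$\ell_i$ & \emph{exit} & $\top_0$ with probability $(1-2^{-i})/2$, otherwise $\bot$
\end{tabular}
\end{center}
All $w_j$ and $\ell_i$ have value $1/2$. If the first release happens at $w_j$, its
gift pays for an exit at $\ell_j$, so it is optimal to remember $j$. Against finitely
many modes, Min releases at a sparse set of times. Then each mode either almost never
exits, or loses a fixed fraction of its exit probability. The full proof is in
Appendix~\ref{app:optimal}.
\end{proof}

\section{Payoffs that Admit Memoryless Strategies}\label{sec:classification}
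To compare one payoff across different games, we define it on colors. A \emph{colored
game} is a game with a map $\Col:S\to\N$ under which each color labels only finitely
many states. The set of colors seen infinitely often is then $\Col(\Inf)$, and it is
empty exactly on $\Tr$. A Borel function $F:2^\N\to[0,1]$ defines the payoff
$X\mapsto F(\Col(X))$ in every colored game. We say that a class of strategies
\emph{suffices} in a game if, for every state and every $\eps>0$, it contains a
strategy that is $\eps$-optimal from that state.

\begin{theorem}\label{thm:classification}
Let $F:2^\N\to[0,1]$ be Borel.
\begin{enumerate}
\item The following are equivalent.
  \begin{enumerate}
  \item $F$ is antitone.
  \item Memoryless strategies suffice in all colored games with finite Max action sets.
  \item Finite-memory strategies suffice in all colored games with finite Max action sets.
  \item Markov strategies suffice in all colored games.
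  \end{enumerate}
\item The following are equivalent.
  \begin{enumerate}
  \item $F=\lambda+\mu\cdot\Tr$ for some constants $\lambda,\mu\ge0$.
  \item Memoryless strategies suffice in all colored games.
  \item Finite-memory strategies suffice in all colored games.
  \end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The implications from (a) are Theorems~\ref{thm:antitone} and~\ref{thm:transience},
and (b) implies (c) in both items. The converses adapt known counterexamples for
reachability, B\"uchi and safety objectives; see Appendix~\ref{app:classification}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:transience} fails for $\aleph_1$ many states. Take as states the
countable ordinals and an absorbing state $\bot$. At an ordinal $\xi$, Max picks
$i\ge1$ and Min picks a countable ordinal $\zeta>\xi$. The next state is $\bot$ with
probability $2^{-i}$, and $\zeta$ otherwise. Picking $i=N+n$ at time $n$, for large
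$N$, shows that all ordinals have value $1$ for $\Tr$. Under a memoryless strategy
each ordinal has a positive probability of moving to $\bot$. So for some $m$ this
probability is at least $1/m$ on an uncountable, hence unbounded, set of ordinals.
Min always picks from that set, and the strategy attains $0$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The question of \cite{KMST21} about two-player games has different answers for the
two halves of its main theorem. Uniformly $\eps$-optimal memoryless strategies for
$\Tr$ exist in all countable games. Optimal strategies can need unbounded memory, but
only to store the size of one gift. The first result extends to all antitone payoffs
under a finiteness condition on Max alone.

We leave two questions open. One is the memory needed by optimal strategies for
general antitone payoffs, when no subgame-optimal strategy exists. The other is the
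analogue of Theorem~\ref{thm:classification} when \emph{both} players have finite
action sets, since one of our counterexamples gives Min infinitely many actions.

\appendix

\section{Missing Proofs from Section~\ref{sec:optimal}}\label{app:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the game defined after the statement. From $\bot$ and from the states $\top_n$
every strategy is optimal.

\parg{Max attains $1/2$ from all $w_j$ and $\ell_i$.}
Let $\chi_k$ be the strategy that climbs below $\ell_k$ and exits at $\ell_k$. Under
$\chi_k$, each visit to $\ell_0$ leads to an exit with probability $2^{-k}$. So
almost surely a run from $\ell_0$ exits at $\ell_k$, or enters $\top_0$ by a release,
or waits forever. In the last two cases it is transient. Thus $\chi_k$ attains at
least $(1-2^{-k})/2$ from $\ell_0$.

Now let Max always climb until the first release, and play $\chi_j$ afterwards if
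that release happens at $w_j$. A run without a release is transient. Given a first
release at $w_j$, and with $q=2^{-j}$, the probability of $\Tr$ is at least
$q+(1-q)^2/2\ge1/2$.

\parg{These states have value $1/2$.}
Call a Min strategy \emph{$N$-patient} if it never waits forever and, for each
$k\ge1$, makes its $k$-th release at some $w_j$ with $j\ge N+k$. Against such a
strategy, the probability that some release leads to $\top_0$ is at most $2^{-N}$.
Staying among the states $\ell_i$ forever has probability $0$, so almost every
transient run enters $\top_0$. Hence, if $x_i$ is the probability that Max exits at
$\ell_i$,
\begin{equation}\label{eq:patient}
\Prob(\Tr)\ \le\ 2^{-N}+\frac12\sum_ix_i(1-2^{-i}).
\end{equation}
As $\sum_ix_i\le1$ and $N$ is arbitrary, the value is $1/2$ and the strategy above is
optimal.

\parg{A step counter plus finite memory does not suffice.}
Let $\sigma$ use a step counter and a finite set $M$ of modes. An \emph{attempt}
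starts at $\ell_0$ and ends with an exit or a return to $w_0$. Min has no choices
during an attempt. For an attempt that starts at time $n$ in mode $m$, let $q_i$ be
the probability of reaching $\ell_i$ and $e_i$ the probability of exiting there. Put
\[
e(n,m)=\sum_ie_i\qquad\text{and}\qquad r(n,m)=\sum_i2^{-i}e_i .
\]
We have $q_0=1$ and $q_{i+1}=(q_i-e_i)/2$, so $2^ie_i=2^iq_i-2^{i+1}q_{i+1}$. Hence
$\sum_i2^ie_i\le1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
e(n,m)^2\le r(n,m).
\end{equation}

Since $M$ is finite, there is an infinite set $J\subseteq\N$ along which $e(n,m)$
converges for every $m$. Let $M_0$ be the set of modes with limit $0$. Fix
$\lambda\in(0,1)$ smaller than all nonzero limits. After removing finitely many
elements of $J$, we have $e(n,m)\ge\lambda$ for all $n\in J$ and $m\notin M_0$.

Given $N$, choose an infinite $J_N\subseteq J$ with
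$\sum_{n\in J_N}\sum_{m\in M_0}e(n,m)\le2^{-N}$. From $w_0$, let Min play an
$N$-patient strategy that releases only at times $n-1$ with $n\in J_N$. She does not
need to know the mode for this. Let $\nu(n,m)$ be the probability that an attempt
starts at time $n$ in mode $m$. It is $0$ for $n\notin J_N$. Then
$x:=\sum_ix_i=\sum_{n,m}\nu(n,m)e(n,m)$, and by \eqref{eq:cs},
\[
\sum_i2^{-i}x_i=\sum_{n,m}\nu(n,m)r(n,m)
\ \ge\ \lambda\sum_{n\in J_N}\sum_{m\notin M_0}\nu(n,m)e(n,m)
\ \ge\ \lambda(x-2^{-N}).
\]
With \eqref{eq:patient} and $x\le1$ this gives
$\Prob(\Tr)\le(1-\lambda)/2+2^{1-N}$. Since $\lambda$ does not depend on $N$, the
strategy $\sigma$ attains at most $(1-\lambda)/2<1/2$ from $w_0$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:classification}}\label{app:classification}
We use two published lower bounds.
\begin{description}
\item[Fact A] \cite[Theorems~2 and~15]{KMST-reach}.
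  There is a countable turn-based game with an initial state and a target state, and
  with at most two Max actions at each state, such that Max can reach the target
  almost surely, but every strategy with a step counter plus finite memory attains
  $0$ for reaching it.
\item[Fact B] \cite[Section~4]{KMST25}, a variant of the Bad Match
  \cite[Example~13.7]{MS96}.
  Consider the game with states $d,s,t,l$ in which both players choose from
  $\{0,1\}$ at $d$. Equal actions lead to $s$. If Max plays $0$ and Min plays $1$,
  the next state is $t$. In the remaining case it is the absorbing state $l$. From
  $s$ and $t$ the run returns to $d$. For the objective of visiting $s$ infinitely
  often, $d$ has value $1$, but all finite-memory strategies and all Markov
  strategies attain $0$.
\end{description}

\begin{proof}[Proof of the converses in Theorem~\ref{thm:classification}]
For each nonempty $Y\subseteq\N$ fix a distribution $\nu_Y$ with support $Y$. Let
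$\mathcal C_Y$ be the Markov chain that has one state of each color in $Y$ and draws
each next state from $\nu_Y$. Let $\mathcal C_\emptyset$ be an infinite path with
distinct colors. In both cases, the set of colors that recur in $\mathcal C_Y$ is
almost surely $Y$.

\parg{Item 1.}
Suppose that $X\subseteq Y$ and $F(X)<F(Y)$. We build a colored game with finite Max
action sets whose initial state has value $F(Y)$, while all finite-memory strategies
and all Markov strategies attain only $F(X)$. This refutes (c) and (d).

First let $X=\emptyset$. Take the game of Fact~A and record the time in the states,
which makes it acyclic. Give these states distinct colors, and redirect all
transitions into the target to $\mathcal C_Y$. Almost surely the payoff is $F(Y)$ if
the target is reached, and $F(\emptyset)$ otherwise. A finite-memory or Markov
strategy in the new game yields a strategy with a step counter plus finite memory in
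the old one. So Fact~A gives the claim.

Now let $X\ne\emptyset$. Take the game of Fact~B and give $d$ a color from $X$.
Replace $s$ by one copy of each color in $Y$, entered according to $\nu_Y$. Replace
$t$ by one copy of each color in $X$, entered according to $\nu_X$. Replace $l$ by
$\mathcal C_X$. Almost surely the payoff is $F(Y)$ if copies of $s$ are visited
infinitely often, and $F(X)$ otherwise. A finite-memory strategy in the new game can
be simulated in the old one with the same modes, by drawing the copy inside the
randomized memory update. A Markov strategy carries over directly. So Fact~B gives
the claim.

\parg{Item 2.}
Condition (a) says that $F(Y)\le F(Z)$ for all nonempty $Y$ and all $Z$. Suppose
instead that $Y\ne\emptyset$ and $F(Y)>F(Z)$. We adapt the standard example for safety
in infinitely branching MDPs; cf.~\cite{KMSW17}. At a state $d$ with a color from
$Y$, Max picks $i\ge1$. With probability $2^{-i}$ the run enters $\mathcal C_Z$.
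Otherwise it moves to a state $s_y$ of color $y$, with $y$ drawn from $\nu_Y$, and
then returns to $d$.

Picking $i=N+n$ at the $n$-th visit to $d$, for large $N$, shows that $d$ has value
$F(Y)$. Under a finite-memory strategy, each mode has a positive probability of
moving from $d$ to $\mathcal C_Z$, and there are finitely many modes. So the run
enters $\mathcal C_Z$ almost surely, and the strategy attains $F(Z)$. This refutes
(c).
\end{proof}

\end{document}
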